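\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\title{\bf The geography of minimal surfaces of general type with canonical map of degree 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct regular minimal surfaces with canonical map of degree $8$ for every $p_g\ge 7$ and every $K^2$ with $8p_g-16\le K^2\le 8p_g+8$. This range is optimal among surfaces whose canonical map is composed with an involution acting freely on the general fibre of a genus $5$ fibration. We also construct unlimited families with irregularity $2$, and unlimited families with irregularity $1$ and twelve new values of $K^2-8p_g$.
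\end{abstract}

\section{Introduction}

Let $X$ be a minimal complex surface of general type whose canonical map is generically finite of degree $d$. Beauville \cite{Be} proved that $d\le 9$ if $\chi(\OO_X)\ge 31$. Xiao proved that $d\le 8$ if $p_g>132$, and that $q\le 3$ if $d=8$ and $p_g>115$ (see \cite{X1,X2} and the survey \cite{MP}). So $8$ is the largest degree possible in an \emph{unlimited} family, that is, a family with unbounded $p_g$.

The first unlimited family with $d=8$ is Beauville's \cite{Be}, with $q=3$ and $K^2=8p_g-16$. Nguyen Bin \cite{B1} found nine more. They have $q=0$ and $K^2-8p_g\in\{-16,-10,-8,-2\}$, or $q=1$ and $K^2-8p_g\in\{-16,-8,0\}$. In \cite{B2} he gave another one with $q=1$ and $K^2=8p_g$. Recently Doroth\'ee and Gallego \cite{DG} classified the abelian canonical covers of degree $8$ of smooth surfaces of minimal degree. These have $K^2=8p_g-16$ and $q=0$, $1$ or $3$.

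All these surfaces lie in the strip
\begin{equation}\label{strip}
8(p_g-2)\le K_X^2\le 8\chi(\OO_X).
\end{equation}
The first inequality holds whenever $d=8$, since the canonical image has degree at least $p_g-2$. The strip allows $52$ pairs $(q,K^2-8p_g)$. The families above realize eight of them, none with $q=2$ and none with $K^2$ odd. Our main result is the following.

\begin{Theorem}\label{main}
There exist minimal surfaces of general type $X$ with canonical map of degree $8$ and the following invariants:
\[
\begin{tabular}{|c|c|c|}
\hline
$q(X)$ & $K_X^2$ & $p_g(X)$\\ \hline
$0$ & every integer in $[8p_g-16,\ 8p_g+8]$ & every $p_g\ge 7$\\ \hline
$1$ & every integer in $[8p_g-8,\ 8p_g]$ & every $p_g\ge 4$\\ \hline
$1$ & every integer in $[8p_g-12,\ 8p_g-9]$ & every even $p_g\ge 4$\\ \hline
$2$ & $8p_g-8$ & every $p_g\ge 3$\\ \hline
$2$ & $8p_g-16$ & infinitely many values\\ \hline
$2$ & $8p_g-12$ & infinitely many values\\ \hline
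$1$ & $8p_g-14$ & infinitely many values\\ \hline
\end{tabular}
\]
The canonical image has degree $p_g-2$, and $|K_X|$ is base point free if and only if $K_X^2=8p_g-16$. The surfaces in the fifth and sixth rows have maximal Albanese dimension.
\end{Theorem}

Thus every irregularity allowed by Xiao's theorem occurs in an unlimited family, and for $q=0$ the whole strip is filled. Together with \cite{Be,B1}, the theorem gives unlimited families for $44$ of the $52$ pairs, including every pair in which $2^q$ divides $K^2$.

We say that a smooth surface $X$ is \emph{of involution type} if it has a relatively minimal fibration of genus $5$ and an involution $\tau$ such that $\tau$ preserves every fibre, acts freely on the general fibre, and acts on $H^0(K_X)$ as $1$ or as $-1$. The last condition says that the canonical map is composed with $\tau$. The surfaces of Theorem \ref{main} are of involution type, and so are the degree $8$ families of \cite{Be,B1,B2}.

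\begin{Theorem}\label{upper}
A surface of involution type satisfies $K_X^2\le 8\chi(\OO_X)$.
\end{Theorem}

\begin{Corollary}
Let $p_g\ge 7$. A minimal surface of involution type with canonical map of degree $8$ and invariants $(K^2,p_g)$ exists if and only if $8p_g-16\le K^2\le 8p_g+8$.
\end{Corollary}

We do not know whether, for large $p_g$, the corollary holds without the words ``of involution type''. We also leave open the eight remaining pairs: $q=1$ with $K^2-8p_g=-15,-13$, and $q=2$ with $K^2-8p_g=-15,-14,-13,-11,-10,-9$.

The idea of raising $p_g$ by adding fibres to a branch locus is Beauville's, and that of varying $K^2$ by imposing singular points on the branch locus is used in \cite{B1}. We work with $\ZZ_2^2$-covers instead of $\ZZ_2^3$-covers, and this lets us lower $K^2$ one unit at a time. Construction 2 uses quotients of products of curves, as do \cite{GPR,FP} for other degrees. In Construction 3 the genus $p_g$ grows for a different reason: the branch locus is moved by the Mordell--Weil group of a rational elliptic surface.

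\section{$\ZZ_2^2$-coverings}

For a smooth surface $Z$ we write $e(Z)$ for the topological Euler number and
\[
\sigma(Z)=K_Z^2-8\chi(\OO_Z)=4\chi(\OO_Z)-e(Z)=2p_g(Z)+2-h^{1,1}(Z)
\]
for the signature. It drops by $1$ under a blow-up. Linear equivalence is denoted by $\equiv$. From \cite{Ca,Pa} we have:

\begin{Proposition}\label{bidouble}
Let $W$ be a smooth rational surface. Let $D_1,D_2,D_3$ be smooth, possibly empty or disconnected, curves such that $D=D_1+D_2+D_3$ has simple normal crossings and
\[
D_1+D_3\equiv 2L_1,\qquad D_2+D_3\equiv 2L_2,\qquad D_1+D_2\equiv 2L_3,
\]
with all $L_i\not\equiv 0$. These data define a smooth $\ZZ_2^2$-cover $f\colon Z\to W$ with
\[
2K_Z\equiv f^*(2K_W+D),\qquad \sigma(Z)=4\sigma(W)-D_1^2-D_2^2-D_3^2 .
\]
The intermediate double cover given by $L_i$ has
\[
p_g=h^0(K_W+L_i),\qquad q=h^1(K_W+L_i),\qquad \chi=2+\tfrac12L_i(L_i+K_W).
\]
The spaces of holomorphic $1$-forms and $2$-forms of $Z$ are the direct sums of those of the three double covers.
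\end{Proposition}

A \emph{basic surface} is a smooth surface $Z$ with a relatively minimal fibration $t\colon Z\to\PP^1$ and function field
\[
\CC(t,x)(y_1,y_2),\qquad y_1^2=A,\quad y_2^2=B .
\]
Here $A,B\in\CC(t)[x]$ have degree $4$, the product $AB$ has $8$ distinct roots, and we require that the surface $Y\colon y^2=AB$ has $p_g(Y)=0$. The fibres of $Z$ have genus $5$. The involution $\tau(y_1,y_2)=(-y_1,-y_2)$ acts freely on the general fibre, with quotient $Y$, so $Z$ is of involution type.

Let $S_1$ and $S_2$ be the relatively minimal genus one fibrations $y_1^2=A$ and $y_2^2=B$. Put $\chi_i=\chi_i(Z)=\chi(\OO_{S_i})$. Then $\chi(\OO_Z)=\chi_1+\chi_2+\chi(\OO_Y)-2$.

\begin{Lemma}\label{degree}
Let $Z$ be a basic surface with $\chi_1,\chi_2\ge 2$ and $\chi_1+\chi_2\ge5$. Then $Z$ is minimal of general type, $p_g(Z)=\chi_1+\chi_2-2$ and $q(Z)=q(Y)$. The canonical map has degree $8$ onto a surface of degree $p_g-2$.
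\end{Lemma}

\begin{proof}
Since $\chi_i>0$, we have $q(S_i)=0$. By the canonical bundle formula, $H^0(K_{S_i})$ consists of the forms $P(t)\omega_i$ with $\deg P\le\chi_i-2$, where $\omega_i=r_i(t)\,dt\wedge dx/y_i$ for a rational function $r_i$. This gives $p_g$ and $q$. It also shows that the canonical image is a scroll of degree $\chi_1+\chi_2-4$ with function field $\CC(t,y_1/y_2)$.

On a general fibre, $dx/y_1$ vanishes at the $8$ points over the roots of $B$, and $dx/y_2$ at the $8$ points over the roots of $A$. So $y_1/y_2$ has degree $8$ on the fibre, and the canonical map has degree $8$. Moreover, the fixed part of $|K_Z|$ lies in fibres. A $(-1)$-curve would belong to the fixed part, so there is none.
\end{proof}

Let $T\subset\PP^1$ be a finite set of even cardinality, and let $h(t)$ be a rational function with odd order exactly at the points of $T$. The \emph{twist} $Z_T$ is the basic surface $y_1^2=hA$, $y_2^2=hB$. It has the same $Y$, and it is locally isomorphic to $Z$ over $\PP^1\setminus T$.

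We twist at fibres of four types. In the first three, over a small disc, $Z$ is the $\ZZ_2^2$-cover of a ruled surface, and each of $D_1,D_2$ consists of four sections.
\begin{itemize}
\item[(s)] The central fibre of the ruled surface is smooth, the eight sections are disjoint, and $D_3=\emptyset$.
\item[(n)] As in (s), except that one section of $D_1$ and one of $D_2$ meet transversally on the central fibre.
\item[(m)] The sections are disjoint and the central fibre consists of two $(-1)$-curves. One of these is $D_3$, and it meets one section of $D_1$ and three of $D_2$.
\item[(d)] $Z$ is the quotient of a family of type (s) by an involution $\iota$ commuting with $\ZZ_2^2$. It acts as $-1$ on the disc, as a translation on the central fibre of the first genus one quotient, and as a reflection on that of the second.
\end{itemize}

\begin{Lemma}\label{twist}
Suppose that $T$ consists of $k$ points of type {\rm(n)}, of $\epsilon\in\{0,1\}$ points of type {\rm(m)} or {\rm(d)}, and of points of type {\rm(s)}. Then
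\[
\sigma(Z_T)=\sigma(Z)-k,\qquad \chi_1(Z_T)=\chi_1+\tfrac12|T|,\qquad \chi_2(Z_T)=\chi_2+\tfrac12|T|-\epsilon .
\]
\end{Lemma}

\begin{proof}
In the first three types, twisting adds the central fibre to $D_3$ modulo $2$.

In type (s), the smooth fibre becomes twice a smooth curve of genus $3$. In type (n), the fibre of $Z$ is irreducible with one node. After twisting, $D_1,D_2,D_3$ pass through one point, which we blow up. The exceptional curve is not in the branch locus, and its preimage is a smooth rational $(-4)$-curve. The other component of the new fibre is smooth of genus $2$ and meets it at two points.

In type (m), the fibre is supported on two smooth curves of genera $1$ and $2$ meeting at two points. Twisting exchanges the roles of the two $(-1)$-curves, and those of $D_1$ and $D_2$. In type (d), twisting replaces $\iota$ by $\iota\tau$, which exchanges translation and reflection. Both $\iota$ and $\iota\tau$ act freely.

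None of these fibres contains a $(-1)$-curve, and the changes are as follows:
\[
\begin{tabular}{|c|c|c|c|}
\hline
type & $e$ of the fibre of $Z$ & fibre of $S_1$ & fibre of $S_2$\\ \hline
(s) & $-8\to-4$ & $I_0\to I_0^*$ & $I_0\to I_0^*$\\
(n) & $-7\to-2$ & $I_0\to I_0^*$ & $I_0\to I_0^*$\\
(m) & $-4\to-4$ & $I_0\to I_0^*$ & $I_0^*\to I_0$\\
(d) & $-4\to-4$ & $2I_0\to I_0^*$ & $I_0^*\to 2I_0$\\ \hline
\end{tabular}
\]
Since $12\chi_i=e(S_i)$ and $e(I_0^*)=6$, we get the formulas for $\chi_i$. Hence $\chi(\OO_Z)$ increases by $|T|-\epsilon$, while $e(Z)$ increases by $4(|T|-\epsilon)+k$.
\end{proof}

\section{Constructions}

\subsection{Construction 1}

In this section we obtain the surfaces of Theorem \ref{main} in the first three rows, except those with $K^2=8\chi$. They are twists of the ten basic surfaces below. The column (n) is a lower bound for the number of fibres of that type, and the last column records a fibre of type (m) or (d).
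\[
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $q(Y)$ & $\sigma$ & $(\chi_1,\chi_2)$ & (n) & (m) or (d)\\ \hline
$Z_1$ & $0$ & $-16$ & $(0,1)$ & $8$ & \\
$Z_2$ & $0$ & $-16$ & $(1,1)$ & $8$ & \\
$Z_3$ & $0$ & $-11$ & $(0,2)$ & $4$ & (m)\\
$Z_4$ & $1$ & $-8$ & $(1,1)$ & $4$ & \\
$Z_5$ & $1$ & $-4$ & $(0,2)$ & $4$ & (m)\\
$Z_6$ & $1$ & $-2$ & $(0,2)$ & $2$ & (m)\\
$Z_7$ & $1$ & $-1$ & $(0,2)$ & $1$ & (m)\\
$Z_8$ & $0$ & $-2$ & $(0,1)$ & $2$ & (m)\\
$Z_9$ & $0$ & $-1$ & $(0,1)$ & $1$ & (m)\\
$Z_{10}$ & $0$ & $-4$ & $(0,1)$ & $8$ & (d)\\ \hline
\end{tabular}
\]

\subsubsection{The first five basic surfaces}

Let $W_r$ be the blow-up of $\PP^1\times\PP^1$ at $r$ general points $P_i=(x_i,t_i)$, with exceptional curves $E_i$, and put $E=\sum E_i$. Let $G$ and $\Gamma$ be the classes of the curves $x=\text{const}$ and $t=\text{const}$. Then $K_{W_r}\equiv-2G-2\Gamma+E$ and $\sigma(W_r)=-r$. Let $G_i\equiv G-E_i$ be the strict transform of $x=x_i$.

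We apply Proposition \ref{bidouble}, which gives $\sigma$, $\chi_1$ and $\chi_2$ from the data below. In each case $2K_{W_r}+D$ is positive on every component of every fibre of $t$, so the cover is relatively minimal.

\medskip\noindent\emph{The surface $Z_1$.} On $W_0$, let $D_2\in|4G+2\Gamma|$ be general, let $D_1$ be the sum of four general curves of $|G|$, and let $D_3=0$. Then $L_1\equiv2G$, $L_2\equiv 2G+\Gamma$ and $\sum D_i^2=16$. As $D_1$ is general, the eight points of $D_1\cap D_2$ lie on eight fibres of type (n). The surface $Y$ is rational, since $(D_1+D_2)G=2$.

\medskip\noindent\emph{The surface $Z_2$.} On $W_0$, let $D_1,D_2\in|4G+\Gamma|$ and $D_3\in|\Gamma|$ be general. Then $L_1\equiv L_2\equiv2G+\Gamma$, $\sum D_i^2=16$, and $Y$ is again rational. The system $|4G+\Gamma|$ cuts the complete series of degree $8$ on each of the rational curves $D_1,D_2$. So the points of $D_1\cap D_2$ are general on both, and give eight fibres of type (n).

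\medskip\noindent\emph{The surface $Z_3$.} On $W_3$, let $\Lambda$ be the $(-1)$-curve of class $G+\Gamma-E$. The system $|3G+3\Gamma-2E|$ is free, because it contains the sum of the three free pencils $|G+\Gamma-E_i-E_j|$. Let $C$ be a general member; it is disjoint from $\Lambda$. With $G_0\in|G|$ general, set
\[
D_1=G_0+G_1+G_2+G_3,\qquad D_2=\Lambda+C,\qquad D_3=E .
\]
Then $L_1\equiv 2G$, $L_2\equiv-K_{W_3}$ and $(D_1^2,D_2^2,D_3^2)=(-3,5,-3)$. The divisor $K_{W_3}+L_3\equiv 2G-E$ is not effective and $L_3(L_3+K_{W_3})=-2$, so $p_g(Y)=q(Y)=0$. The fibres $t=t_i$ are of type (m). The four points of $G_0\cap D_2$ give four fibres of type (n).

\medskip\noindent\emph{The surfaces $Z_4$ and $Z_5$.} On $W_4$, let $\Lambda_i$ be the $(-1)$-curve of class $G+\Gamma-E+E_i$. The curves $G_i+\Lambda_i\equiv2G+\Gamma-E$ are four fibres $u=u_i$ of a conic bundle $u\colon W_4\to\PP^1$. The eight curves $G_i,\Lambda_i$ are sections of $t$, and meet only at the four points $G_i\cap\Lambda_i$.

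The group $V\cong\ZZ_2^2$ of double transpositions of $\{1,2,3,4\}$ acts on both factors of $\PP^1\times\PP^1$, permuting the $x_i$ and the $t_i$. Hence it acts on $W_4$. The curve $\Lambda_4$ comes from the graph of a M\"obius map depending only on $P_1,P_2,P_3$, and $x_4$ is general. So the $t$-coordinate of $G_4\cap\Lambda_4$ differs from the $t_i$ and has trivial stabilizer in $V$. The points $G_i\cap\Lambda_i$ therefore lie on four distinct smooth fibres.

Define $Z_4$ by
\[
D_1=G_1+G_2+G_3+\Lambda_4,\quad D_2=\Lambda_1+\Lambda_2+\Lambda_3+G_4,\quad D_3\in|\Gamma|\text{ general}.
\]
Then $L_1\equiv2G+\Gamma-E+E_4$, $L_2\equiv2G+2\Gamma-E-E_4$ and $\sum D_i^2=-8$.

Define $Z_5$ by $D_1=\sum G_i$, $D_2=\sum\Lambda_i$ and $D_3=E$. Then $L_1\equiv2G$, $L_2\equiv-K_{W_4}$ and $\sum D_i^2=-12$, and the fibres $t=t_i$ are of type (m).

Both surfaces have four fibres of type (n). For both, $Y$ is branched on four fibres of $u$, so it is birationally ruled over the elliptic curve $J'\colon y^2=\prod(u-u_i)$.

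\subsubsection{Variations}

Suppose that a finite group acts freely on a basic surface, commutes with $\ZZ_2^2$, and acts faithfully on the base. By Tsen's theorem the quotient is again a basic surface. Its signature is divided by the order of the group, and fibres with trivial stabilizer keep their type.

\medskip\noindent\emph{The surfaces $Z_6,\dots,Z_9$.} Since $G(2G+\Gamma-E)=1$, we have $\CC(W_4)=\CC(x,u)$. So $Z_5$ is birational to $J\times J'$, where $J$ is the elliptic curve $y_1^2=\prod(x-x_i)$, and the covering group is $\{(\pm1,\pm1)\}$. Birationally,
\[
S_1=J\times\PP^1,\qquad S_2=(J\times J')/\pm1,\qquad Y=\PP^1\times J'.
\]
The action of $V$ on the $x$-line and on the $u$-line is induced by the translations by $2$-torsion points $a_v\in J$ and $a'_v\in J'$.

Let $N\subset V$ be a subgroup and let $\lambda\colon N\to\{\pm1\}$ be a character. Let $v\in N$ act on $J\times J'$ by
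\[
(p,p')\mapsto(p+a_v,\ \lambda(v)p'+a'_v).
\]
This action preserves the pencil $t$, so it lifts to the relatively minimal model $Z_5$. It is free there, because it is free on $J\times J'$.

The quotient $Z_5/N$ has $\sigma=-4/|N|$, and has $4/|N|$ fibres of each of the types (n) and (m). Counting invariant forms gives $\chi_1=0$ and $p_g(Y)=0$. It also gives $(q(Y),\chi_2)=(1,2)$ if $\lambda$ is trivial, and $(q(Y),\chi_2)=(0,1)$ otherwise. With $|N|=2,4$ we get $Z_6,Z_7$ for $\lambda$ trivial, and $Z_8,Z_9$ for $\lambda$ nontrivial.

\medskip\noindent\emph{The surface $Z_{10}$.} Let $A(x)$ have roots $a^{\pm1},b^{\pm1}$ and let $B(u)$ have roots $c^{\pm1},d^{\pm1}$, with $a,b,c,d$ general. Now let $J$ and $J'$ be the curves $y_1^2=A(x)$ and $y_2^2=B(u)$. Blow up the eight points of $J\times J'$ over $(x,u)=(0,0)$ and $(\infty,\infty)$, and call the result $Z^*$. Then $\sigma(Z^*)=-8$, and $t=u/x$ is a genus $5$ fibration without rational curves in its fibres. The sixteen ratios of a root of $B$ to a root of $A$ give sixteen fibres of type (n). The fibres $t=\pm1$ are of type (s).

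Lift $(x,u)\mapsto(1/x,1/u)$ to an involution $\iota$ which is a translation on $J$ and a reflection on $J'$. It acts freely on $Z^*$ and sends $t$ to $1/t$. The quotient $Z_{10}=Z^*/\iota$ has $\sigma=-4$, eight fibres of type (n), and two of type (d). Its three intermediate quotients are birational to
\[
(J\times\PP^1)/\iota,\qquad(\PP^1\times J')/\iota,\qquad(J\times J')/\langle\iota,-1\rangle .
\]
Hence $\chi_1=0$, $\chi_2=1$ and $p_g(Y)=q(Y)=0$.

\subsubsection{Computation of invariants}

Take a basic surface $Z$ from the table, an integer $p\ge4$, and an integer $k\ge0$ not exceeding the entry in column (n). Choose $T$ as in Lemma \ref{twist} with
\[
|T|=p+2-\chi_1-\chi_2+\epsilon .
\]
If $Z$ has a fibre of type (m) or (d), we choose $\epsilon$ so that this number is even. Otherwise $\epsilon=0$, and we need $p$ odd for $Z_1$ and $p$ even for $Z_2$ and $Z_4$. We also need $|T|\ge k+\epsilon$. This holds for $p\ge7$ when $q(Y)=0$, and for $p\ge4$ when $q(Y)=1$.

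The numbers $\chi_1(Z_T)$ and $\chi_2(Z_T)$ have sum $p+2$ and differ by at most $2$, so Lemma \ref{degree} applies. Therefore $X=Z_T$ is minimal with canonical map of degree $8$, and
\[
p_g(X)=p,\qquad q(X)=q(Y),\qquad K_X^2=8\chi(\OO_X)+\sigma(Z)-k .
\]

For $q=0$, the surfaces $Z_1$ and $Z_2$ give all values of $\sigma(X)$ in $[-24,-16]$. The surfaces $Z_3$, $Z_{10}$, $Z_8$, $Z_9$ give $[-15,-11]$, $[-12,-4]$, $[-4,-2]$, $[-2,-1]$ respectively. For $q=1$, the surfaces $Z_5,Z_6,Z_7$ give $[-8,-1]$, and $Z_4$ gives $[-12,-8]$ for even $p$.

\subsection{Construction 2}

In this section we obtain surfaces with $K^2=8\chi$ for $q=0,1,2$ and every $p_g\ge3$. This completes the first four rows of Theorem \ref{main}.

Let $a_1,\dots,a_5\in\CC$ be distinct, and let $F\subset\PP^4$ be the Humbert curve
\[
\textstyle\sum z_i^2=\sum a_iz_i^2=\sum a_i^2z_i^2=0 .
\]
It is a smooth canonical curve of genus $5$, and at most one coordinate vanishes at each of its points. So the involution $e_{jk}$ changing the signs of $z_j$ and $z_k$ acts freely on $F$. The forms $\omega_i$ with divisors $z_i=0$ are a basis of $H^0(K_F)$, and $e_{jk}$ changes the sign of $\omega_i$ exactly when $i\in\{j,k\}$.

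Take a graph on the vertices $1,\dots,5$, with multiple edges allowed, in which each vertex $i$ has even degree $2d_i$. Assign distinct points of the $t$-line to the edges. The product of the $e_{jk}$ over all edges $jk$ is trivial. Hence, if $N$ is the group they generate, there is an $N$-cover $C\to\PP^1$ branched at these points with these monodromies. The diagonal action on $F\times C$ is free, so $X=(F\times C)/N$ has $K_X^2=8\chi(\OO_X)$.

If $d_i=0$, then $\omega_i$ is invariant; it contributes $1$ to $q(X)$ and nothing to $p_g(X)$. If $d_i>0$, the character of $\omega_i$ defines a double cover of $\PP^1$ branched at $2d_i$ points. It contributes the $2$-forms $P(t)\eta_i\wedge\omega_i$ with $\deg P\le d_i-2$, where $\eta_i$ is a fixed $1$-form on $C$.

Given $q\in\{0,1,2\}$, join the vertices $1$ and $2$ by $2m$ edges. Then add a path passing once through $3-q$ of the vertices $3,4,5$, in one of two ways.
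\begin{itemize}
\item For $m\ge2$, let the path begin and end at the vertex $2$. Then $(d_1,d_2)=(m,m+1)$ and $p_g=2m-1$.
\item For $m\ge3$, let the path replace one of the edges from $1$ to $2$. Then $(d_1,d_2)=(m,m)$ and $p_g=2m-2$.
\end{itemize}
In both cases $q(X)=q$ and $g(C)\ge2$, so $X$ is minimal of general type. The canonical map separates the general fibres of $X\to\PP^1$ and restricts on each of them to $(z_1:z_2)$, which has degree $8$. So it has degree $8$ onto a scroll of degree $p_g-2$. The involution $e_{12}$ shows that $X$ is of involution type.

\subsection{Construction 3}

In this section we obtain the last three rows of Theorem \ref{main}. For the standard facts on sections of elliptic surfaces, see \cite{Sh}.

\subsubsection{The building data}

Let $S$ be the minimal resolution of the double cover of $\PP^1\times\PP^1$ branched on the lines $x=0,1,\infty$ and on a curve $\Xi\in|G+2\Gamma|$. Then $t$ makes $S$ a rational elliptic surface. We denote its fibre by $F$, so $K_S\equiv-F$ and $\sigma(S)=-8$. We use two choices of $\Xi$.
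\begin{itemize}
\item[(I)] $\Xi$ is general. There are six fibres $\Theta_i+\Theta_i'$ of type $I_2$. The exceptional curves $\Theta_1,\Theta_2$ lie over $x=0$, the curves $\Theta_3,\Theta_4$ over $x=1$, and $\Theta_5,\Theta_6$ over $x=\infty$.
\item[(II)] $\Xi=\{x=t\}+\{t=t_0\}$ with $t_0\ne0,1,\infty$. There are three fibres $\Theta_i+\Theta_i'$ of type $I_2$, and one of type $I_0^*$ with end components $U_1,\dots,U_4$. For $i=1,2,3$, the exceptional curves $\Theta_i$ and $U_i$ lie over $x=0,1,\infty$ respectively.
\end{itemize}
The Mordell--Weil rank is $2$ in case (I) and $1$ in case (II). So infinitely many translations preserve every fibre component. We call them \emph{narrow}.

The map $x\colon S\to\PP^1$ has rational general fibre $C$, with $CF=2$. Each of its fibres over $0,1,\infty$ is twice a section of $t$ plus two exceptional curves. Let $R$ be the sum of these six exceptional curves. Then $C+R$ is divisible by $2$. The double cover branched on it is birational to the pull-back of the curve $w^2=x(x-1)(x-x(C))$, so it has $p_g=0$ and $q=1$.

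Let $\theta_0$ be the translation taking the section over $x=\infty$ to the section over $x=0$. Comparing the components met by these sections, we see that $\theta_0$ exchanges $\Theta_i$ and $\Theta_i'$ exactly for $i=1,2,5,6$ in case (I), and exactly for $i=1,3$ in case (II). In case (II) it also permutes the $U_i$ without fixing any.

Put $B_1=C_1+R$, with $C_1\in|C|$ general. We choose a second smooth divisor $B_2=C_2+R_2$, divisible by $2$, in three ways.
\begin{itemize}
\item[(a)] In case (I), let $\theta$ be $\theta_0$ composed with a narrow translation. Take $C_2\in|\theta(C)|$ general and $R_2=\theta(R)$.
\item[(b)] Do the same in case (II).
\item[(c)] Work in case (I). The class $C$ is not divisible by $2$, since $C^2=0$ and $K_SC=-2$. The lattice $\mathrm{Pic}(S)$ is unimodular and is generated by sections and fibre components, and $C$ is even on the latter. So some section $P$ has $CP$ odd, and so do its narrow translates. Modulo $2$, the class $C$ equals each of $\Theta_1+\Theta_2$, $\Theta_3+\Theta_4$, $\Theta_5+\Theta_6$. After renumbering, $P$ thus meets $\Theta_1',\Theta_2,\Theta_3',\Theta_4,\Theta_5',\Theta_6$. Take $R_2=\Theta_1'+\Theta_3'$ and $C_2$ general in $|2P+R_2|$, which is a free pencil of rational curves.
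\end{itemize}
The double cover branched on $B_2$ has $p_g=0$ and $q=1$ in cases (a) and (b). In case (c) it is pulled back from a double cover of $\PP^1$ branched at two points, so it is rational.

In each case $C_2$ is linearly equivalent to twice a section plus a fixed vertical divisor. Varying the narrow translation therefore gives infinitely many classes $C_2$. By the Hodge index theorem, applied to $C_1+F$, only finitely many classes of square $0$ have degree $2$ on $F$ and bounded degree on $C_1$. Hence $C_1C_2$ is unbounded, and we take it large.

\subsubsection{Computation of invariants}

Let $D_3$ be the common part of $B_1$ and $B_2$, and put $D_i=B_i-D_3$ for $i=1,2$. Proposition \ref{bidouble} gives a smooth cover $f\colon\widetilde X\to S$. We have
\[
D_1+D_2=C_1+C_2+(w\text{ fibres of type }I_2)+R',
\]
where $R'$ is a disjoint union of $(-2)$-curves. Let $\alpha$ be the number of $(-2)$-curves in $D$. Let $I$ be the sum of those that meet no other component of $D$, and let $\beta$ be their number. The values are:
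\[
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $w$ & $D_3$ & $R'$ & $I$ & $\alpha$ & $\beta$\\ \hline
(a) & $4$ & $\Theta_3+\Theta_4$ & $0$ & $D_3$ & $10$ & $2$\\
(b) & $2$ & $\Theta_2$ and two $U_i$ & the other two $U_i$ & $D_3+R'$ & $9$ & $5$\\
(c) & $2$ & $0$ & $\Theta_2+\Theta_4+\Theta_5+\Theta_6$ & $\Theta_5$ & $8$ & $1$\\ \hline
\end{tabular}
\]
Over each component of $I$ lie two disjoint $(-1)$-curves. Let $X$ be obtained by contracting them all. The pull-back of $2K_X$ to $\widetilde X$ is $f^*(2K_S+D-I)$. The class $2K_S+D-I$ equals $C_1+C_2+(w-2)F$ in cases (a) and (b). It equals $C_1+C_2+\Theta_2+\Theta_4+\Theta_6$ in case (c), where $C_2$ meets each of these three curves twice. It is therefore nef and big, and $X$ is minimal of general type. Moreover
\[
\sigma(X)=-32+2\alpha+2\beta=-8,\ -4,\ -14\quad\text{in cases (a), (b), (c).}
\]

Put $H=K_S+L_3$. Then $HF=2$ and $2H\equiv C_1+C_2+(w-2)F+R'$. Since $H-\frac12R'$ is nef and big, Kawamata--Viehweg vanishing gives $h^1(H-F)=h^1(H)=0$. Thus $t_*\OO_S(H)=\OO(m_1)\oplus\OO(m_2)$ with $m_1,m_2\ge0$. By Proposition \ref{bidouble}, $q(X)=2,2,1$ in the three cases, and
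\[
p_g(X)=h^0(H)=m_1+m_2+2=2+\tfrac12H^2 .
\]
This is unbounded with $C_1C_2$. We get $K_X^2=8p_g-16$, $8p_g-12$ and $8p_g-14$ respectively.

The system $|H|$ separates the general fibres of $t$ and cuts a complete $g^1_2$ on each of them. So it has degree $2$ onto a scroll of degree $p_g-2$. The canonical map of $\widetilde X$ is $\varphi_{|H|}\circ f$, and hence has degree $8$.

The fibration $t$ on $X$ has genus $5$. The involution whose quotient is the double cover given by $L_3$ acts trivially on $H^0(K_X)$. It acts freely on the general fibre because $D_3$ is vertical. So $X$ is of involution type. In cases (a) and (b), $X$ dominates a product of two elliptic curves, because the pencils $|C_1|$ and $|C_2|$ are distinct.

\subsection{The base locus of the canonical system}

In all three constructions the canonical image has degree $p_g-2$. Write $|K_X|=|M|+Z$, with $Z$ the fixed part. Then $K_X^2=M^2+MZ+K_XZ$. We have $M^2\ge8(p_g-2)$, with equality exactly when $|M|$ is free. Also $MZ>0$ if $Z\ne0$, because canonical divisors are $1$-connected. So $|K_X|$ is free exactly when $K_X^2=8p_g-16$. This finishes the proof of Theorem \ref{main}.

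\section{The upper bound}

In this section we prove Theorem \ref{upper}. We use the following case of Langer's logarithmic Bogomolov--Miyaoka--Yau inequality \cite[Theorem 0.1]{La}.

\begin{Proposition}\label{bmy}
Let $\overline Y$ be a projective surface with quotient singularities, with local groups $G_y$. Let $\Delta=\sum a_i\Delta_i$, where the $a_i\in[0,1]$ are rational and the $\Delta_i$ are disjoint smooth curves in the smooth locus. If a multiple of $K_{\overline Y}+\Delta$ is effective, then $(K_{\overline Y}+\Delta)^2\le3e_{\rm orb}$, where
\[
e_{\rm orb}=e(\overline Y)-\sum a_ie(\Delta_i)-\sum_y\Big(1-\frac1{|G_y|}\Big).
\]
\end{Proposition}

\subsection{The quotient surface}

Let $X$ be of involution type. Blow up the $\nu$ isolated fixed points of $\tau$, and let $Y$ be the smooth quotient. It has a fibration with fibre $\Phi$ of genus $3$, so $K_Y\Phi=4$. The branch curve is the disjoint union of $(-2)$-curves $N_1,\dots,N_\nu$ and of the images $B_i$ of the fixed curves $R_i$ of $\tau$. It lies in fibres, and its intersection number with every curve is even.

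Put $k_i=-R_i^2\ge0$, $g_i=g(R_i)$ and $\kappa_i=K_XR_i=k_i+2g_i-2\ge0$. Then $B_i^2=-2k_i$ and $K_YB_i=\kappa_i+k_i$. The formulas for a double cover give
\begin{equation}\label{sig}
\sigma(X)=2\sigma(Y)+\sum k_i+2\nu .
\end{equation}

Suppose first that $\tau$ acts as $1$ on $H^0(K_X)$; this case is a standard signature argument. We have $p_g(Y)=p_g(X)$ and $h^{1,1}(Y)\le h^{1,1}(X)+\nu$, so $\sigma(X)\le\sigma(Y)+\nu$. Then \eqref{sig} gives $\sigma(X)\ge2\sigma(X)$, that is, $\sigma(X)\le0$.

From now on $\tau$ acts as $-1$, so $p_g(Y)=0$. The divisor $M=2K_Y+\sum B_i$ has the same pull-back to the blown-up surface as $2K_X$. So $M$ is nonnegative on fibre components, $M\Phi=8$ and $MB_i=2\kappa_i$. In particular, $\sum\kappa_i\le4$ over the $B_i$ in any one fibre.

\subsection{The fibres}

For a fibre $\Phi_t$, let $n$ be the number of its components that are not in the branch curve. Put
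\[
s_t=2-2n+\sum_{B_i\subset\Phi_t}(k_i-2).
\]
Let $\ell_t$ be the number of rational $B_i$ in $\Phi_t$, and let $\gamma_t$ be the number of those with $g_i=2$ and $k_i>0$. We call $\Phi_t$ \emph{special} if $\Phi_t=B_i+2A$, where $g_i=k_i=2$ and $A$ is a $(-1)$-curve. A special fibre has $s_t=0$.

\begin{Lemma}\label{local}
If $\Phi_t$ is not special, then $s_t\le\ell_t-\gamma_t$.
\end{Lemma}

\begin{proof}
If $n=0$, the fibre is a multiple of one curve $B_i$ with $k_i=0$, and both sides vanish. So let $n\ge1$. Then all $k_i\ge1$, hence all $g_i\le2$, and
\[
s_t-\ell_t+\gamma_t=2-2n+\sum(\kappa_i-g_i-1).
\]
The sum is at most $3$, with equality only if the fibre contains a single $B_i$ and this curve is rational with $\kappa_i=4$. This settles $n\ge3$.

\emph{The case $n=2$.} We must exclude that the fibre contains a single curve $B$, rational with $\kappa=4$. Then $B^2=-12$ and $B$ has multiplicity $1$. The two non-branch components satisfy $MA_j=0$. So each $A_j$ is either a $(-1)$-curve with $BA_j=2$, or a $(-2)$-curve disjoint from $B$. Since $B\Phi=0$, the multiplicities $m_j$ of the $(-1)$-curves add up to $6$.

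The components other than $B$ span a negative definite lattice. A $(-1)$-curve $A_j$ has even intersection with $\sum N_i$, so by definiteness it is disjoint from the $N_i$. If both $A_j$ are $(-1)$-curves, they are disjoint and $m_1=m_2=2$. If only $A_1$ is, then $A_1A_2=1$ by connectedness and definiteness. After contracting $A_1$, the same argument shows that $A_2$ is disjoint from the $N_i$. So $m_1=2+m_2$ and $2m_2=m_1$, whence $m_1=4$. In both cases the sum is $4$, a contradiction.

\emph{The case $n=1$.} We may assume that some curve $B_1$ of the fibre has $\kappa_1\ge g_1+2$. Then $k_1\ge4-g_1\ge2$ and $K_YB_1\ge6>K_Y\Phi$. As $K_Y$ is nonnegative on all branch components, the non-branch component $A$ is a $(-1)$-curve. Let $m$ be its multiplicity.

Consider all the branch components of the fibre, setting $k=1$ for the curves $N_j$. Let $\mu_i$ be their multiplicities and $a_i\ge1$ their intersection numbers with $A$. Intersecting each component with $\Phi$ gives
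\[
2k_i\mu_i=ma_i,\qquad m=\sum\mu_ia_i,\qquad\text{and hence}\qquad\sum a_i^2/k_i=2 .
\]
The number $\sum a_i$ is even. If it is $2$, then $B_1$ is the only branch component and $a_1=k_1=2$. So $g_1=2$, $\mu_1=1$, $m=2$, and the fibre is special.

Suppose $\sum a_i\ge4$. By the last equation, $A$ meets $\sum N_j$ at most once. If it does not meet it, then $MA\ge2$ and $m\ge4$. If it does, then $MA\ge1$ and $m\ge3+m/2$, so $m\ge6$. In both cases $8=M\Phi\ge m\,MA+2\kappa_1\ge10$, a contradiction.
\end{proof}

\subsection{End of the proof}

Let $\ell$ and $\gamma$ be the sums of $\ell_t$ and $\gamma_t$ over the non-special fibres. Since $p_g(Y)=0$, we have $\sigma(Y)=2-\rho(Y)$. Also $\rho(Y)-2$ is at least the sum, over all fibres, of the number of components minus one. So \eqref{sig} and Lemma \ref{local} give
\begin{equation}\label{hodge}
\sigma(X)\le\sum_t s_t\le\ell-\gamma .
\end{equation}
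Assume for contradiction that $\sigma(X)\ge1$. Then $\ell\ge1$.

Contract the $(-1)$-curves of the special fibres, and call the result $Y'$. Discard the $B_i$ in special fibres and those with $k_i=0$. Formula \eqref{sig} remains true for $Y'$ and the remaining $B_i$. We write $\sum_g$ for the sum over the remaining $B_i$ of genus $g$.

Now contract the $N_j$ and the rational $B_i$. We obtain a surface $\overline Y$ with cyclic quotient singularities of orders $2$ and $2k_i$. Put $\Delta=\sum_1B_i+\frac12\sum_2B_i$. With $\chi=\chi(\OO_Y)\le1$, the numbers $c=(K_{\overline Y}+\Delta)^2$ and $e=e_{\rm orb}$ are
\begin{align*}
c&=8\chi+\sigma(Y')+\textstyle\sum_0\big(2k_i-4+\frac2{k_i}\big)+\sum_12k_i+\sum_2\big(\frac32k_i+2\big),\\
e&=4\chi-\sigma(Y')-\textstyle\frac32\nu-\sum_0\big(2-\frac1{2k_i}\big)+\gamma .
\end{align*}
By \eqref{sig},
\[
c-2e=3\sigma(Y')+3\nu+\textstyle\sum_0\big(2k_i+\frac1{k_i}\big)+\sum_12k_i+\sum_2\frac32k_i\ \ge\ \frac32\sigma(X)>0 .
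\]
Curves of genus $2$ have $k_i\le2$. Using this, $\ell\ge1$, \eqref{sig} and \eqref{hodge}, we also get
\begin{align*}
c-3e&=2\sigma(X)-4\chi+\textstyle\frac12\nu+\sum_0\big(2+\frac1{2k_i}\big)-\sum_2\big(\frac12k_i+1\big)\\
&>2\sigma(X)-4+2(\ell-\gamma)\ \ge\ 4\sigma(X)-4\ \ge\ 0 .
\end{align*}

Let $w\ge0$ be a rational number with $c+8w>0$. Add to $\Delta$ general fibres with coefficients in $[0,1]$ and total weight $w$. This changes $(c,e)$ to $(c+8w,\,e+4w)$. The new log canonical divisor has positive square and positive degree on $\Phi$, so it is big by Riemann--Roch. Proposition \ref{bmy} then gives $c-3e\le4w$.

If $c>0$, we take $w=0$ and contradict $c>3e$. If $c\le0$, we let $w$ tend to $-c/8$ and obtain $c\le2e$, again a contradiction. Hence $\sigma(X)\le0$, and Theorem \ref{upper} is proved. The corollary follows from Theorem \ref{upper}, the first inequality in \eqref{strip}, and the first row of Theorem \ref{main}.

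\end{document}
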